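\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qlbar}{\overline{\mathbb Q}_l}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Frob}{\mathrm{Frob}}

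\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Rank 2 Local Systems without Cusps and Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11G10, 14D10, 14G05}

\begin{abstract}
Let $X$ be a smooth variety with a rational point over $\QQ$, or over a totally real field of odd degree. Let $L$ be a rank 2 lisse $\Qlbar$-sheaf on $X$ with determinant $\Qlbar(-1)$ and geometric monodromy group $\SL_2$, where $l\geq 7$ and the reduction of $L$ is absolutely irreducible after adjoining $\zeta_l$ to the base field. We prove that, under the weak Bombieri--Lang conjecture, $L$ comes from an abelian scheme on $X$ if and only if one of its stalks is de Rham with the Hodge--Tate weights of an elliptic curve. The variety $X$ may be projective, and nothing is assumed about the Frobenius traces of $L$. This is a case of the relative Fontaine--Mazur conjecture, and a number field form of a conjecture of Krishnamoorthy and P\'al.
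\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $l$ and an isomorphism $\Qlbar\cong\CC$. For a field $F$ we write $G_F$ for its absolute Galois group and $\varepsilon$ for the $l$-adic cyclotomic character, which has Hodge--Tate weight $1$. Frobenius elements are arithmetic, and varieties are quasi-projective and geometrically connected.

\begin{defn}
Let $F$ be a number field. A continuous representation $r\colon G_F\to\GL_2(\Qlbar)$ has \emph{weight two} if $\det r=\varepsilon$ and $r$ is de Rham at all places above $l$, with Hodge--Tate weights $\{0,1\}$ for every embedding $F\hookrightarrow\Qlbar$. A lisse $\Qlbar$-sheaf on a scheme $X$ \emph{comes from an abelian scheme} if it is a summand of $R^1\pi_*\Qlbar$ for some abelian scheme $\pi\colon A\to X$.
\end{defn}

\begin{setup}\label{setup}
Let $X$ be a smooth variety over a totally real field $K$, and let $x_0\in X(K)$. Let $L$ be a rank 2 lisse $\Qlbar$-sheaf on $X$ with determinant $\Qlbar(-1)$, whose geometric monodromy is Zariski dense in $\SL_2$. Write $\rho$ for the monodromy representation of $L^\vee$, $\bar\rho$ for its reduction, and $\rho_x$ for its stalk at a point $x$. Suppose:
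\begin{enumerate}[label=(\alph*)]
\item $\rho_{x_0}$ has weight two;
\item $l\geq 7$, and $\bar\rho$ is absolutely irreducible on $\pi_1(X_{K(\zeta_l)})$;
\item either $[K:\QQ]$ is odd, or the Frobenius-semisimple Weil--Deligne representation of $\rho_{x_0}$ is indecomposable at some finite place $v_0\nmid l$.
\end{enumerate}
\end{setup}

The \emph{weak Bombieri--Lang conjecture} states that the rational points of a positive-dimensional variety of general type over a number field are not Zariski dense. According to \cite{SU}, Alp\"oge announced on 7 December 2026 that he and a colleague have proved it. We have not examined that proof, so we keep the statement as a hypothesis.

\begin{thm}\label{main}
Assume the weak Bombieri--Lang conjecture. In Setup \ref{setup}, $L$ comes from an abelian scheme on $X$.
\end{thm}

There is no hypothesis on the monodromy of $L$ at infinity, on its rigidity, or on its Frobenius traces. Over $\QQ$ the theorem gives an exact criterion.

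\begin{cor}\label{cor:Q}
Assume the weak Bombieri--Lang conjecture. Let $X/\QQ$ be a smooth variety, $x_0\in X(\QQ)$, and $l\geq7$. Let $L$ be a rank 2 lisse $\Qlbar$-sheaf on $X$ with determinant $\Qlbar(-1)$ and geometric monodromy group $\SL_2$, whose reduction is absolutely irreducible on $X_{\QQ(\zeta_l)}$. Then the following are equivalent:
\begin{enumerate}
\item $L$ comes from an abelian scheme on $X$;
\item the stalk of $L^\vee$ at $x_0$ has weight two.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:companions}
Assume the weak Bombieri--Lang conjecture. In Setup \ref{setup}, there are a number field $E\subset\Qlbar$ and a smooth model $\mathcal X$ of $X$ over some $\calO_K[1/N]$, to which $L$ extends, such that:
\begin{enumerate}
\item the Frobenius traces of $L$ at all closed points of $\mathcal X$ lie in $E$;
\item for every prime $l'$ and every embedding $E\hookrightarrow\overline{\QQ}_{l'}$, the corresponding companion of $L$ exists on $\mathcal X[1/l']$;
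\item the traces of $L$ on the topological fundamental group of $X(\CC)$ lie in $\calO_E$, and $L$ is a summand of a polarizable $\ZZ$-variation of Hodge structure;
\item the restriction of $L$ to every closed fiber of $\mathcal X$ comes from an abelian scheme.
\end{enumerate}
\end{cor}

The Diophantine hypothesis is used only to assemble abelian varieties into a family. Their construction, and the bound on their dimension, are unconditional.

\begin{thm}\label{fibers}
In Setup \ref{setup}, suppose that $X$ is a curve. There are an integer $g$ and a non-constant $\QQ$-morphism $h\colon X\to\PP^1_\QQ$ with the following property. For infinitely many $t\in\QQ$, the fiber $h^{-1}(t)$ is a closed point $x$, and $\rho_x$ is a summand of $V_l(B)\otimes\Qlbar$ for an abelian variety $B/K(x)$ of dimension at most $g$.
\end{thm}

Motivated by the theorem of Corlette--Simpson \cite{CS}, Krishnamoorthy and P\'al conjectured that over a finite field every irreducible rank 2 local system with determinant $\Qlbar(-1)$ and infinite geometric monodromy comes from abelian varieties \cite[Conjecture 1.2]{KP1}. In \cite{KP2} they proved this for local systems with infinite monodromy at infinity, given the crystalline companions (for which see \cite{Ked}). Over number fields, the corresponding statement is part of the relative Fontaine--Mazur conjecture of Liu--Zhu \cite{LZ}; see also \cite{Pe}. For curves, Snowden--Tsimerman \cite{ST} proved it when there is a cusp with infinite monodromy and the Frobenius traces are rational. Krishnamoorthy--Yang--Zuo \cite{KYZ} allowed traces in any fixed number field. These theorems all rest on the Jacobians of Drinfeld modular curves, which do not see a local system on a projective curve. Yet projective curves carry many sheaves as in Setup \ref{setup}, with arbitrarily large trace fields. For example, a general complete intersection curve through a rational point of a Hilbert modular variety misses the cusps.

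Here is the plan of the proof. In \cite{KP2}, abelian schemes are constructed on many curves that meet the boundary, and are then pieced together. We regard a curve $X/K$ as an arithmetic surface and use its horizontal curves, that is, the rings of integers of its totally real points. The real places serve as the boundary, and Shimura curves replace Drinfeld modular curves. Potential modularity then attaches abelian varieties to infinitely many stalks.

Two problems remain. The first is to bound the dimension of these abelian varieties. Over finite fields, Deligne \cite{De12} bounds trace fields by induction on the degree of a closed point. We use induction on its residue characteristic. Suppose that $\sigma\in\Aut(\CC)$ fixes all traces in characteristic less than $p$ and moves one in characteristic $p$. Horizontal curves through the offending point give many Hilbert modular forms $\pi$, of conductor polynomial in $p$, such that $\pi$ and $\pi^\sigma$ are different but agree at small primes. We contradict this by the large sieve method of Linnik, in the automorphic form introduced by Duke--Kowalski \cite{DK}. Our forms live over different fields, so we need modularity over all their pairwise composita.

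The second problem is to put the abelian varieties in a family. They give rational points of a moduli space. If no family existed, the Galois image would drop at a Zariski dense set of rational points of some subvariety. Appendix \ref{app} shows that a finite cover of this subvariety would then have dense rational points and dominate a variety of general type.

\begin{rem}
Theorem \ref{main} removes the cusp hypothesis and the trace hypothesis from \cite{ST,KYZ}. It does not contain those results, which are unconditional, need no residual hypothesis, and hold over every number field. It also leaves the conjecture of \cite{KP1} open for a general projective curve over a finite field. Condition (c) is what is needed to attach a Shimura curve to a Hilbert modular form. Without it, the existence of a single abelian variety is the open problem studied in \cite{Bl04}. Potential automorphy on horizontal curves was used earlier by Shimizu \cite{Sh}, who constructed companions on arithmetic schemes for sheaves whose traces are assumed to lie in a number field.
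\end{rem}

\section{Preliminaries}

Let $F$ be totally real. A weight two representation $r$ of $G_F$ is \emph{modular} if it is attached to a Hilbert newform of parallel weight 2. We write $\pi$ for the corresponding unitary cuspidal representation of $\GL_2(\mathbb A_F)$. The following theorem is due to Kisin, Gee and Barnet-Lamb--Gee--Geraghty \cite{Ki09,BLGG}; see \cite[Th\'eor\`eme 3.2.2]{BD} for this generality.

\begin{thm}\label{lifting}
Let $l\geq7$, and let $r$ be a weight two representation of $G_F$ that is unramified almost everywhere. If $\bar r$ is the reduction of a modular representation and is absolutely irreducible on $G_{F(\zeta_l)}$, then $r$ is modular.
\end{thm}

We say that a representation \emph{occurs in} an abelian variety $B$ if it is a summand of $V_l(B)\otimes\Qlbar$.

\begin{rem}\label{facts}
We use the following standard properties of a modular $r$.
\begin{enumerate}
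\item The representations $r$ and $\pi$ match under the local Langlands correspondence at all finite places \cite{Car,Ta89,Sk}, and $\pi$ is tempered \cite{Bl06}.
\item For $\sigma\in\Aut(\CC)$ there is a conjugate form $\pi^\sigma$ of the same level. We write $r^\sigma$ for its $l$-adic representation. The image of $r$ is Zariski dense in $\GL_2$ if and only if $\pi$ is not dihedral, and then the same holds for $r^\sigma$.
\item Modularity descends through solvable Galois extensions of totally real fields, by Langlands' base change theorem; compare \cite{Ta02}.
\item If $[F:\QQ]$ is odd, or if $\pi$ is in the discrete series at a finite place, then $r$ occurs in an abelian variety over $F$, constructed from a Shimura curve \cite{Car}.
\end{enumerate}
\end{rem}

\begin{lem}\label{conductor}
Let $\calO$ be the ring of integers of a finite extension of $\QQ_l$, and let $r\colon G_F\to\GL_2(\calO)$ be modular. The conductor exponent of $\pi$ at any finite place is bounded in terms of $\calO$ and $[F:\QQ]$.
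\end{lem}

\begin{proof}
Consider the Weil--Deligne representation of $r$ at a place above a prime $p$, possibly $p=l$. Inertia acts through a finite subgroup $I\subset\GL_2(\Qlbar)$ whose traces lie in $\calO$. Its eigenvalues are roots of unity of degree at most 2 over $\calO[1/l]$, so the exponent of $I$, and hence its order, is bounded. For $p>|I|$ the ramification is tame and the conductor exponent is at most 2.

For the finitely many other $p$, a bounded power of a Frobenius element centralizes $I$. Together with the kernel of the action of inertia, it generates a normal subgroup of bounded index in the Weil group. So inertia acts trivially over an extension of $\QQ_p$ of bounded degree, and there are finitely many such extensions.
\end{proof}

Totally real points are supplied by Moret-Bailly's theorem \cite{MB}.

\begin{thm}\label{MB}
Let $Y$ be a smooth variety over a number field $F$. For $v$ in a finite set of places of $F$, let $\Omega_v\subset Y(F_v)$ be non-empty and open. Then $Y$ has a closed point $y$ such that each of these $v$ splits completely in $F(y)$, and all $F_v$-points above $y$ lie in $\Omega_v$.
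\end{thm}

If $\dim Y>0$ there are infinitely many such points, as one sees by shrinking $Y$. We will also use the Chebotarev theorem for normal integral schemes that are flat and of finite type over $\ZZ$ \cite[Chapter 9]{Se}: in a connected Galois \'etale cover, each conjugacy class is the Frobenius class of an $\FF_p$-point for infinitely many $p$. It goes with Jordan's lemma, that a subgroup of a finite group meeting every conjugacy class is the whole group.

From now on we are in Setup \ref{setup}, and $\rho$ takes values in $\GL_2(\calO)$, where $\calO$ has finite residue field $k$. By the rigidity theorem of Liu--Zhu \cite{LZ}, the de Rham property and the Hodge--Tate weights pass from one stalk to all stalks. So $\rho_x$ has weight two for every closed point $x$.

Fix an elliptic curve $E_0/\QQ$ with complex multiplication by $\ZZ[i]$. Fix a prime $l'>l$ so large that $E_0[l']$ is absolutely irreducible on $G_{K(\zeta_{l'})}$. Let
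$$G\subset\GL_2(k)\times\GL_2(\FF_{l'})$$
be the image of $\pi_1(X)$ under $\bar\rho\times E_0[l']$. For a finite extension $F/K$, call $x\in X(F)$ \emph{full} if $G_F\to G$ is surjective.

\begin{lem}\label{model}
Let $C/K$ be a smooth curve with a map to $X$ on which the geometric monodromy of $\rho$ remains dense in $\SL_2$. Then $\rho|_C$ extends to a smooth model $\calC$ over some $\calO_K[1/N]$. For $c\in\calC(\FF_p)$ put $a(c)=\tr\rho(\Frob_c)$. After enlarging $N$, each $a(c)$ is algebraic, with all conjugates in $[-2\sqrt p,2\sqrt p]$. Moreover, for primes $v$ of $K$ of prime norm $p$,
\begin{equation}\label{moments}
\sum_{c\in\calC_v(\FF_p)}a(c)^2=p^2+O(p^{3/2}),\qquad \sum_{c\in\calC_v(\FF_p)}a(c)^4=2p^3+O(p^{5/2}).
\end{equation}
\end{lem}

\begin{proof}
For the first assertion we may pass to a finite \'etale cover and assume that the image of $\rho$ is pro-$l$. Take a model with a smooth compactification and \'etale boundary, with $l\mid N$. Let $v\nmid N$. By Grothendieck's specialization theorem, the pro-$l$ fundamental group of $C$ over $K_v^{\mathrm{nr}}$ is the direct product of the geometric one and a copy of $\ZZ_l(1)$, the inertia group of the special fiber. By Schur's lemma the second factor acts by scalars. These have determinant 1 and lie in a pro-$l$ group, so they are trivial. Hence $\rho$ extends.

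On such a model, $\rho|_{\calC_v}$ is tame and has the same geometric monodromy as $\rho|_C$. It is pure, with algebraic Frobenius eigenvalues, by \cite[Th\'eor\`eme VII.6]{Laf}. The estimates follow from \cite{De80}, applied to $\operatorname{Sym}^2\rho$ and $\operatorname{Sym}^4\rho$.
\end{proof}

In particular, if $X$ is a curve, all stalks of $\rho$ are unramified almost everywhere. The next proposition is Taylor's potential modularity construction \cite{Ta02}, carried out over the base $X$.

\begin{prop}\label{hilbert}
Suppose that $X$ is a curve. There is a smooth quasi-projective morphism $T\to X$ with geometrically connected fibers of positive dimension, such that:
\begin{enumerate}
\item every real point of $X$ lifts to a real point of $T$;
\item if $F$ is totally real and $x\in X(F)$ is full and lifts to $T(F)$, then $\rho_x\colon G_F\to\GL_2(\calO)$ is modular.
\end{enumerate}
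\end{prop}

\begin{proof}
Choose a totally real field $E'$ with unramified primes $\lambda\mid l$ and $\lambda'\mid l'$ whose residue fields are $k$ and $\FF_{l'}$. Let $T$ be the fine moduli scheme over $X$ of Hilbert--Blumenthal abelian varieties $B$ for $\calO_{E'}$, polarized by the inverse different, with symplectic isomorphisms $B[\lambda]\cong\bar\rho$ and $B[\lambda']\cong E_0[l']$. It is an \'etale twist of a constant family. Its fibers are the varieties of \cite[\S1]{Ta02}. They are smooth and geometrically connected, and they have real points because both representations are odd.

In (2), let $B/F$ be given by the lift of $x$. Since $x$ is full, $B[\lambda']$ is absolutely irreducible on $G_{F(\zeta_{l'})}$, and $B[\lambda]$ is absolutely irreducible on $G_{F(\zeta_l)}$. The curve $E_0$ is modular over $F$ by automorphic induction. Theorem \ref{lifting} at $l'$ shows that $B$ is modular. Theorem \ref{lifting} at $l$ then shows that $\rho_x$ is modular.
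\end{proof}

\begin{lem}\label{simple}
Let $F$ be a finitely generated field of characteristic 0, and let $r$ be an irreducible 2-dimensional representation of $G_F$ that occurs in a simple abelian variety $B/F$. Let $Z$ be the center of $\End(B)\otimes\QQ$. Then
$$V_l(B)\otimes\Qlbar\cong\bigoplus_{\tau\colon Z\hookrightarrow\Qlbar}r_\tau^{\,m},\qquad m\leq2,\qquad \dim B=m[Z:\QQ],$$
where the $r_\tau$ are pairwise non-isomorphic, irreducible and 2-dimensional, and $r=r_{\tau_0}$ for some $\tau_0$. For a Frobenius element at a closed point of good reduction, there is $a\in Z$, independent of $l$, whose image $\tau(a)$ is its trace on $r_\tau$ for all $\tau$. The same holds for a topological loop in a complex variety over which $B$ spreads out.
\end{lem}

\begin{proof}
Let $m^2$ be the dimension of $\End(B)\otimes\QQ$ over $Z$. The decomposition follows from Faltings' theorems \cite{FW}. The $r_\tau$ have equal dimension because $H_1(B(\CC),\QQ)$ is a $Z$-vector space. That space has dimension $2m$ over $Z$ and is a module over the division algebra $\End(B)\otimes\QQ$, so $m^2\mid 2m$. Topological loops act $Z$-linearly on it, which proves the last assertion. The assertion on Frobenius elements is the usual $Z$-rationality of the Tate modules of an abelian variety with multiplication by $Z$.
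\end{proof}

Finally, the following proposition replaces the gluing argument of \cite{KP2}.

\begin{prop}\label{glue}
Assume the weak Bombieri--Lang conjecture. Let $h\colon X^\circ\to U$ be a finite \'etale $\QQ$-morphism from a dense open subset of $X$ to an open subset of $\mathbb A^n_\QQ$. Suppose that there are an integer $g$ and a Zariski dense set of $t\in U(\QQ)$ such that, for each closed point $x$ above $t$, $\rho_x$ occurs in an abelian variety over $K(x)$ of dimension at most $g$. Then $L$ comes from an abelian scheme on $X$ with simple generic fiber.
\end{prop}

\begin{proof}
Put $\mathbb V=h_*L^\vee$. By Weil restriction and Zarhin's trick, $\mathbb V_t$ occurs in a principally polarized abelian variety $P_t/\QQ$ of bounded dimension. Passing to a dense subset, we may assume that this dimension is constant. Let $\mathcal H/\QQ$ be the quasi-projective moduli scheme of linearly rigidified principally polarized abelian varieties of that dimension \cite[Proposition 7.3]{GIT}. Each $P_t$ is the fiber of the universal family $P$ at a rational point of $\mathcal H$. We obtain a set of rational points of $U\times\mathcal H$. Let $S$ be the smooth locus of a component of its Zariski closure that dominates $U$. Our points are dense in $S$, so $S$ is geometrically connected.

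Regard $\mathbb V\oplus V_l(P)$ as a $\QQ_l$-sheaf on $S$. The identity component of its geometric monodromy group is semisimple. Indeed, this holds for $V_l(P)$ by \cite[4.2.9]{De71}, and for $\mathbb V$ because over a finite cover of $S$ it becomes a sum of conjugates of dominant pullbacks of $L^\vee$. A linear Lie algebra contains the derived algebra of its algebraic hull, so the $l$-adic Lie algebra of the geometric monodromy is semisimple as well.

By Corollary \ref{openimage}, at one of our points the Galois image is open in the image of $\pi_1(S)$. The embedding $\mathbb V_t\hookrightarrow V_l(P_t)\otimes\Qlbar$ at this point therefore extends to an embedding of sheaves on a connected finite \'etale cover $S'$ of $S$. Restrict it to a closed point of the generic fiber of $S'\to U$. Since $L^\vee$ is a summand of $h^*\mathbb V$, we find that $\rho$ occurs in an abelian variety over a finite extension of $K(X)$. By Weil restriction and semisimplicity, it occurs in a simple abelian variety $A$ over $K(X)$.

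Spread $A$ out over a dense open subset $X'\subset X$. The kernel of $\pi_1(X'(\CC))\to\pi_1(X(\CC))$ acts $Z$-linearly on the rational homology of a fiber, in the notation of Lemma \ref{simple}. It acts trivially after extension of scalars by $\tau_0$, so it acts trivially. Hence $V_l(A)$ is unramified on $X$, and $A$ extends to an abelian scheme on $X$ by \cite[Corollaire 4.2]{Gr}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{fibers} and Corollaries \ref{cor:Q}, \ref{cor:companions}}

\begin{proof}[Proof of Theorem \ref{fibers}]
There are four steps. The first three show that the traces of $\rho$ at $\FF_p$-points of an auxiliary curve generate a number field.

\medskip
\textbf{Step 1: \emph{a pencil of modular points.}}
Let $T$ be as in Proposition \ref{hilbert}. It has points above $x_0$ at all real places of $K$. By Bertini's theorem and weak approximation for linear sections, there is a smooth curve $C\subset T$ over $K$ such that $C\to X$ is non-constant, $\pi_1(C)\to G$ is surjective, and $C$ has points at all real places. Let $\calC$ be a model as in Lemma \ref{model} over which the $G$-cover is \'etale.

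The Frattini subgroup of $\rho(\pi_1(C))$ is open. So there is $n$ such that no proper closed subgroup of $\rho(\pi_1(C))$ has the same image modulo $l^n$. Let $G'$ be the image of $\pi_1(C)$ in $\GL_2(\calO/l^n)\times G$. For each conjugacy class $\gamma$ of $G'$, choose a prime $v_\gamma$ of $K$ of degree one and a rational point $c_\gamma$ of $\calC_{v_\gamma}$ with Frobenius class $\gamma$. By \eqref{moments}, we may also choose a prime $v_*$ of degree one and rational points $c_1,c_2$ of $\calC_{v_*}$ with
\begin{equation}\label{different}
a(c_1)^2\neq a(c_2)^2.
\end{equation}
We take all these primes to be distinct.

For $i=1,2$, Theorem \ref{MB} gives infinitely many totally real closed points of $C$ that split at each $v_\gamma$, with all reductions equal to $c_\gamma$, and split at $v_*$, with all reductions equal to $c_i$. Let $D$ be a sum of distinct such points, including both kinds, whose degree $d$ exceeds twice the genus of $C$. There is a function $f_0$ on the compactification of $C$ with polar divisor $D$.

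Let $Q$ be a high power of the product of the norms of the chosen primes, and put $f=f_0-1/Q$. If $t$ is a large integer, then $t+1/Q$ is close to $\infty$ at the real places and at the chosen primes. Write $f^{-1}(t)=\Spec F_t$, and let $\rho_t$ be the restriction of $\rho$ to this fiber. Since $f$ is \'etale along $D$, the implicit function theorem gives the following for all large $t$.
\begin{enumerate}[label=(P\arabic*)]
\item $F_t$ is totally real and split at each $v_\gamma$, with all Frobenius classes above $v_\gamma$ equal to $\gamma$.
\item $F_t$ is split at $v_*$, and both $a(c_1)$ and $a(c_2)$ occur as Frobenius traces of $\rho_t$ above $v_*$.
\end{enumerate}

Now shrink $\calC$ and enlarge $N$, so that $f$ makes $\calC$ finite \'etale over $\Spec\calO_K[t,1/N\Delta]$ for some $\Delta\in\ZZ[t]$ of degree $\kappa\geq1$. We take $N$ to be divisible by $l$, by the discriminant of $K$, by the leading coefficient of $\Delta$, and by all primes $p\leq2\kappa$. Thus $F_t$ and $\rho_t$ are unramified outside $N\Delta(t)$. We write $a_w$ for the trace of $\rho_t$ at such an unramified prime $w$.

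Let $M$ be the compositum of all Galois extensions of $K$ of degree at most $(2d)!$ that are unramified at the primes not dividing $N$. It is a number field by Hermite's theorem. There is a residue class modulo an integer $Q_1$, prime to $N$, such that every $t$ in this class has $\Delta(t)$ prime to $Q_1$ and satisfies:
\begin{enumerate}[label=(P\arabic*),resume]
\item $F_t$ is a field;
\item each conjugacy class of $\Gal(M/K)$ is the Frobenius class of a prime $w\mid Q_1$ of $F_t$, of prime norm, with $a_w\neq0$.
\end{enumerate}
For (P3), prescribe $t$ modulo one prime for each conjugacy class in the Galois group of the Galois closure of $f$, and apply Jordan's lemma. For (P4), take a large prime $v$ of $K$ of degree one in the given class. By \eqref{moments} there is a rational point $c$ of $\calC_v$ with $a(c)\neq0$, and we require $t\equiv f(c)$ modulo $v$. We use a different residue characteristic for each condition. By Jordan's lemma, (P4) implies that $F_t\cap M=K$.

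We will prove the following.
\begin{equation}\label{claim}
\text{The numbers $a(c)$, for $c\in\calC(\FF_p)$ and $p\nmid N$, generate a number field $E_C$.}
\end{equation}
Suppose not. Each $p$ contributes finitely many algebraic numbers. So there are arbitrarily large primes $y$, points $c_0\in\calC(\FF_y)$ and automorphisms $\sigma\in\Aut(\CC)$ such that
\begin{equation}\label{sigma}
\sigma(a(c_0))\neq a(c_0),\qquad \sigma(a(c))=a(c)\ \text{ for all }c\in\calC(\FF_p),\ p<y.
\end{equation}
We take $y>2NQ_1$ and let $y$ tend to infinity. Implied constants below are independent of $y$, $c_0$ and $\sigma$.

\medskip
\textbf{Step 2: \emph{many independent points through $c_0$.}}
Let $\beta\geq4$ be a constant, large in terms of $\kappa$, and let $H=\lceil y^\beta\rceil$. Let $\mathcal P$ be an arithmetic progression of $H$ positive integers $t\ll y^{\beta+1}$, with difference $Q_1y$, that satisfy (P1)--(P4) and $t\equiv f(c_0)\pmod y$.

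For $t\in\mathcal P$ and a prime $v\nmid N$ of $K$ of prime norm $p$, put
$$\lambda_t(v)=\frac1p\sum_{c\in\calC_v(\FF_p),\ f(c)=t}a(c)\,\sigma(a(c)).$$
The sum is empty if $p\mid\Delta(t)$. Put $\lambda_t(v)=0$ at all other primes, and extend $\lambda_t$ to a multiplicative function supported on squarefree ideals of $\calO_K$. It is real, and $|\lambda_t(v)|\leq4d$.

Let $\calS$ be the set of primes of $K$ of prime norm in $(y/2,y)$. For $v\in\calS$ of norm $p$, \eqref{sigma} shows that $\lambda_t(v)\geq0$. This number depends only on $t$ modulo $p$, and its mean is $1+O(p^{-1/2})$ by \eqref{moments}. So the mean of $\sum_{v\in\calS}\lambda_t(v)$ over $t\in\mathcal P$ is asymptotic to $y/(2\log y)$. Two terms of different norms have covariance $O(y^2/H)$ by the Chinese remainder theorem, so the variance is $O(y)$. By Chebyshev's inequality,
\begin{equation}\label{large}
\sum_{v\in\calS}\lambda_t(v)\geq\frac{y}{4\log y}
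\end{equation}
for all but $O(H(\log y)^2/y)$ elements of $\mathcal P$.

By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, there are $\gg H/(\log y)^\kappa$ elements $t\in\mathcal P$ such that every prime factor of $\Delta(t)$ divides $N$ or exceeds $y$. Most of them satisfy \eqref{large}. Each $\Delta(t)$ has $O(1)$ prime factors greater than $y$, and each such prime divides $\Delta(t')$ for $O(H/y)$ elements $t'\in\mathcal P$. Choosing elements one at a time, we obtain a set $\calF\subset\mathcal P$ such that:
\begin{itemize}
\item $|\calF|\geq y^{1/2}$;
\item for $t\in\calF$, \eqref{large} holds and $\Delta(t)$ has $O(1)$ distinct prime factors;
\item for distinct $t,t'\in\calF$, every common prime factor of $\Delta(t)$ and $\Delta(t')$ divides $N$.
\end{itemize}

Let $t,t'\in\calF$, and let $F$ be a field factor of $F_t\otimes_KF_{t'}$. Then $F$ is totally real and split at each $v_\gamma$. By (P1) and Jordan's lemma, $G_F$ surjects onto $G'$ through either of the two points of $C(F)$. Hence $\rho_t|_{G_F}$ and $\rho_{t'}|_{G_F}$ have Zariski dense image, and they are modular by Proposition \ref{hilbert}. Taking $t=t'$ and $F=F_t$, we see that $\rho_t$ is modular, so $\rho_t^\sigma$ is defined. Comparing traces shows that its formation commutes with restriction to $G_F$. Put
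$$W_t=\rho_t\otimes\rho_t^\sigma\otimes\varepsilon^{-1}.$$
\emph{We claim that, for $t\neq t'$, the restrictions of $W_t$ and $W_{t'}$ to $G_F$ have no common constituent.}

Call two Zariski dense 2-dimensional representations of open subgroups of $G_K$ \emph{related} if their projectivizations are conjugate on some open subgroup. If $\rho_t$ and $\rho_t^\sigma$ are not related, then $W_t$ is irreducible on every open subgroup, by Goursat's lemma. Suppose that they are related. Every open subgroup has image with trivial centralizer in $\PGL_2$, so $\rho_t^\sigma\cong\rho_t\otimes\chi_t$ for a character $\chi_t$ of $G_{F_t}$. We have $\chi_t^2=1$, and $\chi_t\neq1$ because $\sigma$ moves $a(c_0)$. In this case $W_t=\chi_t\oplus(\Ad\rho_t\otimes\chi_t)$, where $\Ad$ is the 3-dimensional adjoint. So a common constituent arises in one of two ways.

\emph{Case 1: it is a character.} Then $\chi_t=\chi_{t'}$ on $G_F$. By Mackey's formula, $\Ind_{F_t}^K\chi_t$ and $\Ind_{F_{t'}}^K\chi_{t'}$ have a common irreducible constituent. It is unramified outside $N\Delta(t)$ and outside $N\Delta(t')$, hence outside $N$. Its image has order at most $(2d)!$, so it factors through $\Gal(M/K)$. By Frobenius reciprocity, $\chi_t$ is a character of $\Gal(F_tM/F_t)=\Gal(M/K)$. At the primes $w$ in (P4) we have $\chi_t(\Frob_w)=\sigma(a_w)/a_w=1$. Hence $\chi_t=1$, a contradiction.

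\emph{Case 2: it has dimension 3 or 4.} Comparing the simple factors of the Lie algebra of its monodromy group, we see that $\rho_t$ is related to $\rho_{t'}$ or to $\rho_{t'}^\sigma$. So $\rho_t$ is related to its conjugates under both $G_{F_t}$ and $G_{F_{t'}}$. The intersection of $F_t$ and $F_{t'}$ in $F$ is unramified outside $N$, so it lies in $F_t\cap M=K$. Thus these two groups generate $G_K$.

Let $\theta$ be the projectivization of $\rho_t$. For each $s\in G_K$ there is now a unique $\Theta(s)\in\PGL_2(\Qlbar)$ with $\theta(sus^{-1})=\Theta(s)\theta(u)\Theta(s)^{-1}$ for all $u$ near 1. By uniqueness, $\Theta$ is a homomorphism that extends $\theta$. Since $v_*$ splits in $F_t$, the primes above it have Frobenius elements that are conjugate in $G_K$. The function $\tr^2/\det$ therefore takes the same value on them. This contradicts (P2) and \eqref{different}, and proves the claim.

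\medskip
\textbf{Step 3: \emph{the large sieve.}}
Fix distinct $t,t'\in\calF$ and a factor $F$ as above. Let $\pi$ be the automorphic representation attached to $\rho_t|_{G_F}$. By Ramakrishnan's theorem \cite[Theorem M]{Ra}, there is an isobaric representation $\Pi_{t,F}=\pi\boxtimes\pi^\sigma$ of $\GL_4(\mathbb A_F)$, compatible with the tensor product at every place. As $\pi$ is not dihedral, $\Pi_{t,F}$ is cuspidal unless $\pi^\sigma\cong\pi\otimes\chi$. In that case it is $\chi\boxplus(\Ad\pi\otimes\chi)$, with $\Ad\pi$ cuspidal. So its cuspidal constituents are self-dual and correspond to the constituents of $W_t|_{G_F}$. By Step 2, the finite part $\Lambda(s)$ of
$$\prod_F L(s,\Pi_{t,F}\times\Pi_{t',F})$$
is entire. Here $F$ runs over the factors of $F_t\otimes_KF_{t'}$.

The fields $F$ have bounded degree and are unramified outside $N\Delta(t)\Delta(t')$, so their discriminants are at most $y^{O(1)}$. By Lemma \ref{conductor}, the conductor of $\Lambda$ is at most $y^{O(1)}$. Its gamma factors lie in a fixed finite set, and its local parameters are tempered. By Rankin--Selberg theory it has finite order and the usual functional equation. The Phragm\'en--Lindel\"of principle, as in \cite[Chapter 5]{IK}, gives a constant $\alpha$, independent of $y$, with
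$$\Lambda(s)\ll y^\alpha(1+|s|)^\alpha\qquad(3/4\leq\operatorname{Re}s\leq2).$$

Let $v\nmid N\Delta(t)\Delta(t')$ be a prime of $K$ of prime norm $p$. An $\FF_p$-point of the ring of integers of $F_t\otimes_KF_{t'}$ above $v$ is a pair of such points for $F_t$ and $F_{t'}$. So the Euler factor of $\Lambda$ at $v$ is $1+\lambda_t(v)\lambda_{t'}(v)p^{-s}+O(p^{-2\operatorname{Re}s})$. The remaining primes either have degree at least 2 or belong to a set of $O(1)$ primes. Therefore
$$\sum_\fn\lambda_t(\fn)\lambda_{t'}(\fn)(\mathrm N\fn)^{-s}=\Lambda(s)R(s),$$
where $R(s)$ is holomorphic for $\operatorname{Re}s>1/2$ and is $O(1)$ for $\operatorname{Re}s\geq3/4$. Integrate against $\Gamma(s)Y^s$ and move the contour to $\operatorname{Re}s=3/4$. For $Y\geq2$ this gives
\begin{equation}\label{off}
\sum_\fn\lambda_t(\fn)\lambda_{t'}(\fn)e^{-\mathrm N\fn/Y}\ll y^\alpha Y^{3/4}.
\end{equation}
For $t=t'$, the bound $|\lambda_t(v)|\leq4d$ shows that the same sum is $O(Y(\log Y)^{16d^2})$.

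Fix an integer $j\geq4\alpha+4$ and put $Y=y^j$. Let $\mathcal N$ be the set of products of $j$ distinct primes of $\calS$. It consists of $O(Y)$ ideals of norm at most $Y$. Since $0\leq\lambda_t(v)\leq4d$ on $\calS$, \eqref{large} gives
$$\sum_{\fn\in\mathcal N}\lambda_t(\fn)\geq\frac1{j!}\Bigl(\frac y{4\log y}-4dj\Bigr)^j\gg\frac Y{(\log y)^j}\qquad(t\in\calF).$$
Sum over $t$, and apply the Cauchy--Schwarz inequality and \eqref{off}:
$$\frac{|\calF|^2Y^2}{(\log y)^{2j}}\ll Y\sum_\fn\Bigl(\sum_{t\in\calF}\lambda_t(\fn)\Bigr)^2e^{-\mathrm N\fn/Y}\ll|\calF|Y^2(\log y)^{16d^2}+|\calF|^2y^\alpha Y^{7/4}.$$
We have $|\calF|\geq y^{1/2}$ and $y^\alpha Y^{-1/4}\leq y^{-1}$. Hence $1\ll y^{-1/2}(\log y)^{2j+16d^2}$, which is false for large $y$. This proves \eqref{claim}.

\medskip
\textbf{Step 4: \emph{abelian varieties of bounded dimension.}}
By Theorem \ref{MB}, $X$ has infinitely many totally real closed points. Let $D'$ be a sum of many distinct ones, including $x_0$. If $[K:\QQ]$ is odd, remove $x_0$ if necessary to make $\deg D'$ odd. Let $h$ be a function on the compactification of $X$ with divisor of zeros $D'$, viewed as a map to $\PP^1_\QQ$.

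Apply Hilbert's irreducibility theorem, with weak approximation, to the connected $G$-cover of $X$ regarded as a cover of $\PP^1_\QQ$. We get infinitely many $t\in\QQ$, close to 0 at $\infty$, such that $h^{-1}(t)$ is a full closed point $x$ lying in the image of $\calC_K$. The field $F=K(x)$ is totally real. If $[K:\QQ]$ is odd, then so is $[F:\QQ]$. Otherwise we also take $t$ close to 0 at $v_0$. Then $F$ has a place $w_0$ with completion $K_{v_0}$ at which $x$ is close to $x_0$. Since $v_0\nmid l$, the stalks of $\rho$ are locally constant on $X(K_{v_0})$ as Galois representations \cite{Ki99}. So the Weil--Deligne representation of $\rho_x$ at $w_0$ is that of $\rho_{x_0}$ at $v_0$.

Choose finitely many places of $F$ whose Frobenius elements represent all classes of $G$. Take them so large that the fiber $T_x$ has local points there. By Theorem \ref{MB}, there is a totally real Galois extension $F'/F$, split at these places, with $T_x(F')\neq\emptyset$. The point $x$ remains full over $F'$, so $\rho_x|_{G_{F'}}$ is modular.

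If $[K:\QQ]$ is odd, let $F''$ be the fixed field of a Sylow 2-subgroup of $\Gal(F'/F)$. Otherwise let $F''$ be the fixed field of a decomposition group at $w_0$. In both cases $F'/F''$ is solvable, so $\rho_x|_{G_{F''}}$ is modular. Either $[F'':\QQ]$ is odd, or the automorphic representation is in the discrete series at a place above $w_0$. By Remark \ref{facts}(4) and Weil restriction, $\rho_x$ occurs in a simple abelian variety $B/F$.

It remains to bound $\dim B$. We use the notation of Lemma \ref{simple}. Let $e$ be the degree of $C\to X$, and let $c$ be a closed point of $\calC_K$ above $x$, so that $[K(c):F]\leq e$. By \eqref{claim}, the traces of $\rho_x$ at almost all primes of $K(c)$ of prime norm lie in $E_C$. These primes have density one. So if $\tau$ agrees with $\tau_0$ on $\tau_0^{-1}(E_C)$, then $r_\tau$ and $\rho_x$ are isomorphic on $G_{K(c)}$. Each such $r_\tau$ is then a constituent of $\Ind_{K(c)}^F(\rho_x|_{G_{K(c)}})$, so there are at most $e$ such $\tau$. It follows that
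$$\dim B\leq2[Z:\QQ]\leq2e[E_C:\QQ],$$
and this bound does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is a curve, combine Theorem \ref{fibers} with Proposition \ref{glue}.

Suppose that $\dim X\geq2$, and let $x$ be any closed point. Let $Y\subset X$ be a general complete intersection curve of high degree over $K$ through $x_0$ and $x$. By the theorems of Bertini and Lefschetz, $Y$ is smooth and $\pi_1(Y(\CC))\to\pi_1(X(\CC))$ is surjective. So $L|_Y$ is as in Setup \ref{setup}, and it comes from an abelian scheme $A_Y\to Y$ with simple generic fiber. We bound its dimension, again with the notation of Lemma \ref{simple}.

The Frobenius traces of $\rho_{x_0}$ outside a finite set of primes generate a subfield of the number field $\tau_0(Z)$. This subfield does not depend on the finite set once that set is large. Let $E_1$ be the field generated by it and by the traces of $\rho$ on $\pi_1(X(\CC))$. Then $E_1\subset\tau_0(Z)$, and $E_1$ does not depend on $Y$.

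Suppose that $\tau$ agrees with $\tau_0$ on $\tau_0^{-1}(E_1)$. Then $r_\tau$ and $\rho|_Y$ are geometrically isomorphic, so $r_\tau\cong\rho|_Y\otimes\chi$ for a character $\chi$ of $G_K$. Their stalks at $x_0$ are semisimple and have the same traces. Hence $\chi$ is a constituent of $\rho_{x_0}^\vee\otimes\rho_{x_0}$, and there are at most four such $\tau$. Therefore $A_Y$ has relative dimension at most $8[E_1:\QQ]$.

Thus every stalk $\rho_x$ occurs in an abelian variety of dimension at most $8[E_1:\QQ]$. Apply Proposition \ref{glue} to any finite \'etale map from a dense open subset of $X$ to an open subset of affine space over $\QQ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Theorem \ref{main} shows that (2) implies (1). Conversely, a summand of the Tate module of an abelian variety is de Rham with weights in $\{0,1\}$. The determinant forces both weights to occur.
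\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:companions}]
Let $A\to X$ be the abelian scheme with simple generic fiber constructed above. Spread it out over a model $\mathcal X$, with $l\mid N$, and put $E=\tau_0(Z)$. Parts (1) and (3) follow from Lemma \ref{simple}; the topological traces are integral because loops preserve integral homology. The decomposition in that lemma holds at every prime $l'$ with the same $Z$ and $m$, and the duals of its summands are the companions in (2). For (4), restrict $A$ to the fiber.
\end{proof}

\appendix
\section{Level covers of general type}\label{app}

Cadoret and Tamagawa \cite{CT} proved an open image theorem over curves by showing that the genus grows in towers of level covers. Cadoret \cite{Cad} proposed to extend this to higher dimension, using the Bombieri--Lang conjecture and a conjecture on the geometry of those covers. We prove the geometric statement that we need. For full level structures on variations of Hodge structure, see Brunebarbe \cite{Br}.

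A representation of the fundamental group of a complex variety is \emph{big} if it has infinite image on the normalization of every positive-dimensional subvariety through a very general point. We use the following theorem of Cadorel--Deng--Yamanoi \cite{CDY}, which extends work of Zuo and of Campana--Claudon--Eyssidieux.

\begin{thm}\label{CDY}
A smooth complex variety whose fundamental group has a big, Zariski dense representation in a complex semisimple group is of log general type.
\end{thm}

\begin{thm}\label{level}
Let $S$ be a smooth complex variety, let $\Pi$ be a compact $l$-adic Lie group with semisimple Lie algebra, and let $\pi_1(S)\to\Pi$ have dense image. Let $H\subset\Pi$ be a closed subgroup that is not open. Then for some open subgroup $U\supset H$, the corresponding cover $S_U$ has a dominant rational map to a positive-dimensional variety of general type.
\end{thm}

\begin{proof}
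\textbf{Step 1: \emph{reductions.}}
Closed subgroups of $\Pi$ satisfy the ascending chain condition, since they all have open Frattini subgroup. So we may assume that $H$ is maximal among closed subgroups that are not open. For an open subgroup $U\supset H$, let $N_U=\bigcap_{u\in U}uHu^{-1}$. This group grows as $U$ shrinks. Following \cite{CT}, choose $U$ with $N_U$ maximal, and replace $(S,\Pi,H)$ by $(S_U,U/N_U,H/N_U)$. Now $N_U=1$ for all $U$.

If $N\subset\Pi$ is finite and normal, then $HN=H$ by maximality, so $N=1$. If $g\in\Pi$ fixes a non-empty open subset of $\Pi/H$ pointwise, then a conjugate of $g$ lies in some $N_U$, so $g=1$. Thus the fixed locus of any $g\neq1$ is an analytic subset with empty interior, and has measure zero. Let $\Pi(n)$ be a decreasing basis of open normal subgroups, let $\Omega_n=\Pi/H\Pi(n)$, and let $S_n\to S$ be the cover with fiber $\Omega_n$. We obtain
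\begin{equation}\label{fix}
|\Omega_n^{\,g}|=o(|\Omega_n|)\qquad\text{for each }g\neq1.
\end{equation}

Consider Koll\'ar's Shafarevich map for the kernel of $\pi_1(S)\to\Pi$ \cite[\S4]{Ko}. It has connected fibers, and it contracts a subvariety through a very general point exactly when the monodromy on that subvariety is finite. After shrinking $S$, it is a topological fibration $S\to S'$. The monodromy of a fiber is a finite normal subgroup of $\Pi$, hence trivial. So the representation factors through $\pi_1(S')$, where it is big. Replacing $S$ by $S'$, we may assume that the representation is big. Put $r=\dim S$; then $r>0$, since $\Pi$ is infinite. We will show that $S_n$ is of general type for large $n$.

\medskip
\textbf{Step 2: \emph{a logarithmic pluricanonical divisor.}}
Let $\bar S$ be a smooth projective compactification whose boundary $D$ is a simple normal crossings divisor. At a general point of a stratum $z_1=\dots=z_s=0$ of $D$ we have commuting local monodromies $\gamma_1,\dots,\gamma_s\in\Pi$. For $0\neq a\in\NN^s$ put $\gamma^a=\prod\gamma_i^{a_i}$, and let $\nu_a$ be the monomial valuation with $\nu_a(z_i)=a_i$. We suppress the stratum from the notation.

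Let $w$ be a prime divisor on a smooth projective model of a finite \'etale cover of $S$. The pullback of a local generator of $K_{\bar S}+D$ has at most a simple pole along $w$. It has a pole exactly when $\ord_w$ restricts to some $\nu_a$ on $\CC(S)$. This is the standard description of the log canonical places of $(\bar S,D)$. In that case the monodromy around $w$ is conjugate to $\gamma^a$.

We claim that there are an ample $\QQ$-divisor $A$ and an effective $\QQ$-divisor $Z$ with
\begin{equation}\label{AZ}
K_{\bar S}+D\sim_\QQ A+Z,
\end{equation}
such that $\nu_a(Z)<1$ for only finitely many $a$, and $\gamma^a\neq1$ for each of these.

For each stratum, the monoid $\{a:\gamma^a=1\}$ is finitely generated, by Gordan's lemma. Let $\mathcal A$ be a finite set of non-zero generators for all these monoids. Let $\Pi'\subset\Pi$ be a small torsion-free open normal subgroup, of index $q$. The adjoint representation embeds $\Pi'$ as a Zariski dense subgroup of a connected semisimple group. Take a smooth projective normal crossings compactification $W\to\bar S$ of $S_{\Pi'}$ on which all extensions of the $\nu_a$, for $a\in\mathcal A$, appear as divisors. Let $B\subset W$ be the union of the boundary components with non-trivial monodromy. The representation extends to $W\setminus B$ and is big there. So $K_W+B$ is big, by Theorem \ref{CDY}.

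Let $A_0\subset\bar S$ be a smooth ample divisor containing no stratum. For some $m$ there is a non-zero section $\omega_0$ of $m(K_W+B)$ that vanishes on the preimage of $A_0$. The product $\omega$ of its $q$ Galois conjugates is a section of $mq(K_{\bar S}+D)$ that vanishes on $qA_0$. Put $Z_0=(\operatorname{div}\omega-qA_0)/mq$.

Let $a\in\mathcal A$, and let $w\subset W$ be a divisor above $\nu_a$. Then $\ord_w$ restricts to $\nu_b$, where $b$ is the first lattice point on the ray of $a$ with $\gamma^b\in\Pi'$. So $a$ is an integer multiple of $b$, and $\gamma^b=1$ because $\Pi'$ is torsion-free. Thus $w\not\subset B$, and $\omega_0$ is a regular pluricanonical form along $w$. As a section of the pullback of $m(K_{\bar S}+D)$, it therefore vanishes to order at least $m$ along $w$. This holds for all such $w$, so $\nu_a(Z_0)\geq\nu_b(Z_0)\geq1$.

The function $a\mapsto\nu_a(Z_0)$ is a minimum of linear functions, hence superadditive. So $\nu_a(Z_0)\geq1$ whenever $\gamma^a=1$. For a small rational $\delta>0$, the divisors $A=A_0/m-\delta D$ and $Z=Z_0+\delta D$ prove the claim, since $\nu_a(Z)\geq\delta\sum a_i$. Call $\nu_a$ \emph{exceptional} if $\nu_a(Z)<1$.

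\medskip
\textbf{Step 3: \emph{the exceptional divisors have small degree.}}
Blow up strata to obtain a smooth model $\tilde S\to\bar S$, with boundary components $D_i$, on which each exceptional valuation is a multiple of some $\ord_{D_i}$. Let $W_n$ be the normalization of $\tilde S$ in $S_n$. We omit pullbacks from the notation.

Let $B_{n,i}$ be the part of the pullback of $D_i$ to $W_n$, with its multiplicities, that is supported on the components $w$ for which $\ord_w$ restricts to an exceptional valuation. Put $B_n=\sum_iB_{n,i}$. By Abhyankar's lemma, the components above a given $D_i$ are disjoint. So $B_{n,i}$ is Cartier, and $\calO(B_{n,i})$ and $\calO(D_i)$ agree on $B_{n,i}$. Every sheet that belongs to $B_{n,i}$ is fixed by one of finitely many elements $\gamma^a\neq1$. By \eqref{fix},
\begin{equation}\label{small}
\deg(B_{n,i}/D_i)=o(|\Omega_n|).
\end{equation}

On a resolution of $W_n$, each pole of the pullback of a generator of $K_{\bar S}+D$ is either a component of $B_n$ or has multiplicity at least 1 in $Z$. By \eqref{AZ}, the canonical class of the resolution is the sum of $A-B_n$ and an effective $\QQ$-divisor. It remains to show that $A-B_n$ is big.

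Let $m$ be sufficiently divisible. Pass from $mA$ to $mA-mB_n$ by subtracting one $B_{n,i}$ at a time. The divisors $B_{n,i}$ have no embedded components, since $W_n$ is normal, and they have no common components. So each step lowers $h^0$ by at most $h^0(B_{n,i},mA-jD_i)$ for some $0\leq j<m$. Choose a very ample divisor $P$ on $\tilde S$ such that all $P+D_i$ are base point free. Adding general members of $|j(P+D_i)|$ and $|(m-j)P|$ bounds this loss by $h^0(B_{n,i},m(A+P))$. Letting $m\to\infty$, we get
$$\vol(A-B_n)\geq|\Omega_n|\,A^r-r\sum_i\deg(B_{n,i}/D_i)\,\bigl((A+P)^{r-1}\cdot D_i\bigr),$$
with intersection numbers taken on $\tilde S$. By \eqref{small}, this is positive for large $n$.
\end{proof}

\begin{cor}\label{openimage}
Assume the weak Bombieri--Lang conjecture. Let $S/\QQ$ be a smooth variety, and let $\Pi$ be the image of a continuous representation $\pi_1(S)\to\GL_m(\QQ_l)$. Suppose that the image $\bar\Pi$ of the geometric fundamental group has semisimple Lie algebra. Then the points $s\in S(\QQ)$ whose Galois image $\Pi_s$ is not open in $\Pi$ are not Zariski dense.
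\end{cor}

\begin{proof}
We argue as in \cite{CT}. Suppose that these points are dense. Let $\Pi(0)$ be an open normal pro-$l$ subgroup of $\Pi$, and let $\Pi(n+1)$ be the Frattini subgroup of $\Pi(n)$. By K\"onig's lemma there are subgroups $H_n=H_{n+1}\Pi(n)$ such that, for each $n$, $\Pi_s\Pi(n)$ is conjugate to $H_n$ for a dense set of our points. Put $H=\bigcap H_n$.

If $H$ contained $\Pi(n)$, then $\Pi_s\Pi(n+1)$ would contain $\Pi(n)$ for one of our points. By the Frattini property, so would $\Pi_s$. Hence $H$ is not open. Each $\Pi_s$ surjects onto $\Pi/\bar\Pi$, so $H\bar\Pi=\Pi$, and $H\cap\bar\Pi$ is not open in $\bar\Pi$.

The cover of $S$ attached to $H_n$ is geometrically connected and has dense rational points. By Theorem \ref{level}, for large $n$ it dominates a positive-dimensional variety of general type over $\CC$. After spreading out and specializing, the same holds over a number field. This contradicts the weak Bombieri--Lang conjecture.
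\end{proof}

\end{document}
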